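# Bounds beyond the c-axis optical sum rule and the mid-infrared band in La₂₋ₓSrₓCuO₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two inequalities that limit how much the superconducting transition can raise the c-axis optical conductivity above the gap. Under stated conditions they hold in BCS theory for any normal-state spectrum, in Eliashberg theory with diffuse tunneling for any boson spectrum and coupling strength, and for the phase ordering of preformed pairs. Unlike the Ferrell-Glover-Tinkham sum rule, they do not involve the condensate and are exponentially insensitive to unmeasured high energies. The weight of the 120 meV band in underdoped La₂₋ₓSrₓCuO₄, inferred from published values, is almost three times the bound. Nevertheless the band does not establish a collective mode. We solve a particle-hole asymmetric BCS model that produces it by lifting the Pauli blocking of tunneling. With one parameter common to both dopings, the model converts the measured weights into sum rule violations of 80% and 31%, against the observed 80% and 30%.

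---

The interplane conductivity of the high-$T_c$ cuprates responds to superconductivity at energies far above the gap. According to the Ferrell-Glover-Tinkham (FGT) sum rule [1], the spectral weight (SW) of the condensate equals that lost at finite frequencies, and a mismatch signals a change of the c-axis kinetic energy [2]. In La₂₋ₓSrₓCuO₄ (LSCO), Kuzmenko *et al.* [3] found a mismatch of about 80% at $x=0.12$ and 30% at $x=0.15$. They also found an increase of $\sigma_1(\omega)$ that peaks at 120 meV and extends to 270 meV. Since BCS calculations [4] give only a small effect, they proposed a new collective mode, possibly the gauge mode of Lee and Nagaosa [5]. Above-gap peaks have since been obtained numerically for bilayers [6] and for the Hubbard model [7].

The general analytical results concern mainly the total weight. Ioffe and Millis [8] showed that pure phase ordering gives a violation of 50%. Kim and Carbotte [9] treated coherent and incoherent tunneling, and found that an energy-dependent density of states allows a violation of either sign. The total weight, however, includes frequencies that are not measured, and it does not tell whether a given above-gap band is allowed. Estimates of order $(\Delta/\omega)^2$ [10] leave this open as well. In this Letter we prove frequency-resolved bounds for whole classes of theories and apply them to LSCO. We then show how the observed weights can arise without a collective mode. No new measurements are involved.

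We set $\hbar=k_B=1$ and follow Ref. [3] in using the slope jump
$$\Delta_sX=\partial_TX|_{T_c+}-\partial_TX|_{T_c-}.$$
We assume that the squared order parameter grows linearly below $T_c$. Then $\Delta_sX$ is a positive multiple of the change of $X$ at second order in the order parameter. With $\beta=1/T$, $b=\beta/2$, $y=b-\tau$ and $\theta=\pi T\tau$, define
$$M(\tau)=\int_{0+}^\infty K(\omega,\tau)\,\sigma_1(\omega)\,d\omega,\qquad K(\omega,\tau)=\frac{\omega\cosh\omega y}{\sinh\omega b}. \tag{1}$$
Up to a constant, this is the imaginary-time current correlator familiar from Monte Carlo work [11]. Its integral over $0<\tau<b$ is the entire finite-frequency SW.

Our main result is that the loss $L(\tau)=-\Delta_sM(\tau)$ obeys
$$L(\tau)\ge0\qquad(0<\tau\le\beta/2), \tag{2}$$
$$L(\tau)\ge\cos^2\!\theta\;L(2\tau)\qquad(0<\tau\le\beta/4) \tag{3}$$
in the following cases.

(i) *Phase ordering.* The planes have arbitrary internal interactions and singlet, even-parity pairing. Their normal Green function has no kink at $T_c$, and the matrix of tunneling probabilities is positive semidefinite. Then (2) holds. Inequality (3) holds too if tunneling conserves momentum and each anomalous spectral function has one sign at positive energies.

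(ii) *BCS theory.* The current connects states with equal gaps. Its squared matrix element, weighted by the densities of states, depends only on the difference of their energies. The normal-state conductivity is arbitrary.

(iii) *Eliashberg theory with diffuse tunneling.* The density of states, the self-energy and the tunneling probability are independent of band energy, but may vary along the Fermi surface. The pairing interaction is attractive, and the Josephson coupling nonnegative, in the sense specified at Eqs. (9) and (11). The boson spectra, coupling strengths and impurity scattering are arbitrary, and superconductivity may feed back on the bosons.

For $T\ll1/\tau$, inequality (3) weights the spectrum essentially by $\omega^2$ at low frequency and by $\omega e^{-\omega\tau}$ at high frequency. A gain far above the gap must therefore be paid for by a much larger loss near the gap.

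To derive these statements, we couple identical neighboring planes by $V+V^\dagger$, where $V=\sum t_{kk'}c^\dagger_{1k\sigma}c_{2k'\sigma}$ and $t_{-k,-k'}=t^*_{kk'}$. We work to second order in $t$, as in Refs. [8,9]. The Kubo formula gives $M=(\pi e^2d/S)\langle I(\tau)I\rangle$, where $I=i(V-V^\dagger)$, $d$ is the spacing of the planes and $S$ is their area.

Let $G_k=\langle c_{k\uparrow}(\tau)c_{k\uparrow}^\dagger\rangle$ and $F_k=\langle c_{k\uparrow}(\tau)c_{-k\downarrow}\rangle$ be the exact in-plane propagators. Factorizing the averages between the planes gives
$$M=\mathcal G-\mathcal J,\qquad \mathcal G=\sum w_{kk'}G_k(\tau)G_{k'}(\beta-\tau),\qquad \mathcal J=\sum w_{kk'}F_k^*(\tau)F_{k'}(\tau). \tag{4}$$
Here $w_{kk'}=w_{k'k}$ is the disorder average of $4\pi e^2d|t_{kk'}|^2/S$. The kinetic energy gives the total SW as $\int_0^b(\mathcal G+\mathcal J)d\tau$ [8]. The condensate SW is therefore
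$$D=2\int_0^b\mathcal J\,d\tau. \tag{5}$$

In case (i), $\mathcal J$ vanishes above $T_c$ and is a nonnegative quadratic form below it. Hence $L=\Delta_s\mathcal J\ge0$. The condition on $w$ is met by momentum-conserving tunneling, where $w$ is diagonal. It is also met by random local hopping with a nonnegative spatial correlator, since $\mathcal J$ is then a sum of $|F(\mathbf r,\tau)|^2$ with nonnegative weights.

For diagonal $w$ we use the spectral representation
$$F_k(\tau)=\int_0^\infty B_k(E)\,\frac{\sinh Ey}{\cosh Eb}\,dE .$$
If $B_k$ has one sign, $|F_k|^2$ decreases on $0<\tau<b$. So does $L$, which gives (3). Integrating $L$ over $\tau$ and using (5) returns the 50% rule of Ref. [8].

In case (ii), let $\xi$ be the band energy, $E=(\xi^2+\Delta^2)^{1/2}$, and
$$p=\frac{\cosh Ey}{\cosh Eb},\qquad q=\frac{\sinh Ey}{E\cosh Eb}.$$
Then $G(\tau)=(p+\xi q)/2$, $G(\beta-\tau)=(p-\xi q)/2$ and, up to a common sign, $F=\Delta q/2$. With primes labeling the second state,
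$$M=\tfrac14\sum w_{kk'}\left[pp'-(\xi\xi'+\Delta\Delta')\,qq'\right]. \tag{6}$$
The same formula describes a metal with a uniform gap and nonmagnetic disorder, with $k$ labeling its exact eigenstates [12].

Putting $\Delta'=\Delta$ and $\xi'=\xi-\nu$, we have
$$M=\int_0^\infty\sigma_n(\nu)\,m\,d\nu,\qquad m=\tfrac12\int_{-\infty}^\infty\left[pp'-(\xi\xi'+\Delta^2)qq'\right]d\xi. \tag{7}$$
At $\Delta=0$ the integral gives $m=K(\nu,\tau)$, so $\sigma_n\ge0$ is the normal-state conductivity. A Drude form corresponds to the theory of Ref. [4] at any purity. For an anisotropic gap and tunneling that preserves the direction of momentum, (7) is summed over directions.

We have $\partial_yp=E^2q$ and $\partial_yq=p$. The $y$ derivative of the bracket in (7) is thus $\nu(\xi qp'-\xi'pq')$. The substitution $(\xi,\xi')\to(-\xi',-\xi)$ shows that its two terms contribute equally, so
$$\partial_ym=\nu\int\xi\,q\,p'\,d\xi .$$
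Let a dot denote the derivative with respect to the squared quasiparticle energy. Using $2\xi\dot q=\partial_\xi q$ and integrating by parts,
$$\frac{\partial^2m}{\partial(\Delta^2)\,\partial y}=\nu\int(\xi\dot q\,p'+\xi q\,\dot p')\,d\xi=\nu\int(\xi-\xi')\,q\,\dot p'\,d\xi=\nu^2\int q\,\dot p'\,d\xi. \tag{8}$$
All integrands decay exponentially for $0\le y<b$.

Now $\partial_E\ln p=y\tanh Ey-b\tanh Eb<0$, so (8) is nonpositive. At $y=0$,
$$m=\tfrac12\int\frac{d\xi}{\cosh Eb\,\cosh E'b},$$
which decreases with $\Delta$. Therefore $-\partial m/\partial(\Delta^2)$ is positive at $\tau=b$ and grows as $\tau$ decreases. This proves (2) and (3). Since $\Delta$ was arbitrary, both also hold for the full difference between the normal and superconducting states at any $T<T_c$.

The weight $\omega^2$ cannot in general be replaced by $\omega^3$. For $\Delta,\nu>0$, expression (8) is strictly negative at $0<y<b$ and tends to zero as $y\to b$, because $|q\dot p'|\le\tau/EE'$. Its $y$ derivative, which describes the change of the $\omega^3$ moment, must be positive somewhere.

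In case (iii), we divide a symmetry-irreducible sector of the Fermi surface into finitely many patches $i$ of equal weight. Let $\omega_n=(2n+1)\pi T$ and $f_{in}=\Delta_i(i\omega_n)/|\omega_n|$, which is even in frequency. At $T_c$,
$$\tilde\omega_i(|\omega_n|)\,f_{in}=\pi T\sum_{j,l}\lambda_{ij}(n-l)f_{jl},\qquad \lambda_{ij}(n)=\int_0^\infty\frac{2\Omega\,a_{ij}(\Omega)\,d\Omega}{\Omega^2+(2\pi nT)^2}. \tag{9}$$
Here $a_{ij}=a_{ji}$ is the Eliashberg function projected on the pairing symmetry. By an attractive interaction we mean that each $a_{ij}$ is nonnegative and nonzero, with finite weight and finite $\lambda_{ij}(0)$. For $d$-wave pairing an on-site repulsion drops out of this projection.

The renormalized frequency is fixed by the normal-state scattering rate $\gamma_i(\epsilon)$:
$$\tilde\omega_i(\omega)=\omega+\gamma_i(0)+\frac2\pi\int_0^\infty\arctan\frac\omega\epsilon\;d\gamma_i(\epsilon). \tag{10}$$
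Impurities add a constant to $\gamma_i$. A boson of energy $\Omega$ adds a positive multiple of $2n_B(\Omega)+n_F(\Omega+\epsilon)+n_F(\Omega-\epsilon)$, which increases with $\epsilon>0$. Thus $d\gamma_i\ge0$ for any boson spectrum.

Integration over band energy gives
$$G_i=2\pi T\sum_{n\ge0}\frac{\sin\omega_n\tau}{\sqrt{1+f_{in}^2}},\qquad F_i=2\pi T\sum_{n\ge0}\frac{f_{in}\cos\omega_n\tau}{\sqrt{1+f_{in}^2}},$$
with $G_i=\pi T/\sin\theta$ in the normal state. Only $f$ enters these expressions. Feedback on the bosons changes the amplitude of $f$ just below $T_c$, but its shape is fixed by (9). Expanding (4) to second order,
$$L\propto\sum_iw_iU_i(\theta)+2\sum_{ij}w^J_{ij}\,\varphi_i(\tau)\varphi_j(\tau), \tag{11}$$
$$U_i=\sum_{n\ge0}f_{in}^2\,\frac{\sin(2n+1)\theta}{\sin\theta},\qquad \varphi_i=\sum_{n\ge0}f_{in}\cos\omega_n\tau .$$
The prefactor is positive, and $w_i\ge0$ is the total tunneling weight of patch $i$. The Josephson coefficient $w^J_{ij}$ sums $w$ over the symmetry images of the two patches, with the relative sign of their gaps. We assume $w^J_{ij}\ge0$.

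The solution of (9) has two properties:

(a) $f_{in}$ is nonnegative and nonincreasing for $n\ge0$;

(b) $\varphi_i(\tau)$ is nonincreasing for $0<\tau<\beta$.

We prove them by showing that the map $f\mapsto\pi T\tilde\omega^{-1}\lambda f$ preserves each. Positivity arguments of the kind used for (a) have been applied to isotropic models in Ref. [13].

A decaying sequence obeying (a) is a nonnegative combination of steps, equal to 1 for $-s\le l<s$ and to 0 otherwise. When $n\ge0$ increases by one, the convolution of such a step with $\lambda$ changes by $\lambda(n+s+1)-\lambda(n-s+1)$. This is nonpositive, since $\lambda(n)$ decreases with $|n|$. Division by the increasing positive function $\tilde\omega_i$ then preserves (a).

For (b), convolution with $\lambda_{ij}$ multiplies $\varphi_j(\tau)$ by a positive constant times
$$\int_0^\infty a_{ij}(\Omega)\,\frac{\cosh\Omega y}{\sinh\Omega b}\,d\Omega .$$
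This factor is positive, decreasing on $(0,b)$ and even about $b$. The function $\varphi_j$ is odd about $b$, so by (b) it is nonnegative on $(0,b)$. The product therefore obeys (b).

It remains to divide by $\tilde\omega_i$. As a function of $u=\omega^2$, expression (10) is analytic off the negative axis and positive for $u>0$. It maps the upper half-plane into itself, because
$$\operatorname{Im}\arctan z=\tfrac12\ln\left|\frac{z+i}{z-i}\right|>0$$
in the first quadrant. The reciprocal of any function with these three properties is a Stieltjes function [14]. Since $\tilde\omega_i\to\infty$ at large $\omega$, this means
$$\frac1{\tilde\omega_i(\omega)}=\int_{[0,\infty)}\frac{d\mu_i(\epsilon)}{\omega^2+\epsilon^2},\qquad d\mu_i\ge0. \tag{12}$$
Dividing the cosine coefficients of a function $h$ by $\omega_n^2+\epsilon^2$ solves $-g''+\epsilon^2g=h$ with $g'(0)=g'(\beta)=0$. The derivative $g'$ solves the corresponding Dirichlet problem with source $h'$. The Dirichlet Green function is positive, so $h'\le0$ implies $g'\le0$. By (12), the whole map preserves (b).

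The map is similar to the symmetric operator $\pi T\tilde\omega^{-1/2}\lambda\tilde\omega^{-1/2}$. This operator is compact, because $\lambda(n)$ is summable and $\tilde\omega\to\infty$, and all its entries are positive. By the Perron-Frobenius theorem its top eigenvalue, equal to 1 at $T_c$, is simple and strictly dominant, with a positive eigenvector. The starting vector $f_{in}=\delta_{n0}$ ($n\ge0$) obeys (a) and (b). Its iterates converge to the solution of (9), which inherits both properties.

Property (b) makes the second term of (11) nonnegative and nonincreasing on $(0,b)$, so it obeys (2) and (3). In the first term we sum by parts:
$$U_i(\theta)=\sum_{s\ge1}\left(f_{i,s-1}^2-f_{is}^2\right)\frac{\sin^2s\theta}{\sin^2\theta}. \tag{13}$$
By (a), every term is nonnegative. Replacing $U_i(\theta)$ by $\cos^2\!\theta\,U_i(2\theta)$ multiplies the term $s$ by $\cos^2s\theta\le1$. This completes the proof of case (iii).

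Both inequalities survive the addition of independent channels. They also survive when tunneling is assisted by a spin-independent Hermitian coordinate $X$ of a separate bath. The correlator $M$ is then multiplied by $\langle X(\tau)X\rangle$, which is positive and nonincreasing on $(0,b)$. Phonon sidebands of the gap are thus included. A direct pair-hopping term contributes only to $D$ at leading order and leaves $L$ unchanged.

We now turn to LSCO, using only the rounded values in the text of Ref. [3]. Let $N$ be the SW of the negative low-frequency lobe of $\Delta_s\sigma_1$, and $P$ that of the positive band. All weights are in $\Omega^{-1}\mathrm{cm}^{-2}\mathrm{K}^{-1}$.

The reported $\Delta_sD$ is 27 at $x=0.12$ and 130 at $x=0.15$, with $(N-P)/\Delta_sD\approx0.2$ and $0.7$. The gap effect is about 8 times larger at $x=0.15$, and the band 1.8 to 2 times larger. Reading these as ratios of SW, and taking 1.9 for the second, gives the weights in Table I.

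For the spectral shape we follow Ref. [3]. The band occupies 100–270 meV, and $\Delta_s\sigma_1$ vanishes from there up to 1.8 eV. The lobe lies below the band and is attributed to a gap $2\Delta\approx20$–30 meV. We denote its root-mean-square energy by $\omega_N$. Above 1.8 eV we allow any spectrum with a negative SW of up to 100, well beyond either reported violation.

We apply (3) at $1/\tau=125$ meV. Apart from small thermal corrections [15], its kernel is
$$k_0(\omega)=\omega\left(e^{-\omega\tau}-e^{-2\omega\tau}\right).$$
The kernel is at least 24.7 meV throughout the band and at most about $10^{-3}$ meV above 1.8 eV. On the lobe, $k_0$ is increasing and concave in $\omega^2$. For $x=0.12$, Jensen's inequality then gives, with energies in meV,
$$24.7\,P\le N\left[k_0(\omega_N)+0.12\right]+0.1. \tag{14}$$
Since $k_0(30)=5.04$, a lobe with $\omega_N\le30$ meV permits only $P\le2.8$. The inferred value is 7.8. It would require $\omega_N>60$ meV, at least twice $2\Delta$.

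**Table I.** Weights inferred from Ref. [3], the bound on $P$ for $\omega_N\le30$ meV, and the results of model (17) with $r=0.27$.

| $x$ | $N$ | $P$ | Bound on $P$ | $\Delta_sD$, model (observed) | Violation, model (observed) |
|---|---|---|---|---|---|
| 0.12 | 13.2 | 7.8 | 2.8 | 26.5 (27) | 80% (80%) |
| 0.15 | 106 | 14.9 | 22.5 | 131 (130) | 31% (30%) |

The quoted inputs carry no error bars, so we vary them one at a time. The contradiction at $x=0.12$ persists if the ratio 8 is raised as far as 13. If the band starts at 60 meV, one still needs $\omega_N>40$ meV. An undetected uniform negative kink above 270 meV could restore (3) only if it reached half the mean height of the band.

With these inputs, the underdoped sample excludes every theory for which (3) was proved, and every mixture of them. Two questions remain undecided. At $x=0.15$ the bound requires only $\omega_N>23$ meV. For unrestricted phase ordering we have only (2), which at $1/\tau=200$ meV gives $P\le7.1$ for $x=0.12$ [15]. This is too close to 7.8 to be conclusive.

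The failure of (3) still does not prove that a collective mode exists. Cases (ii) and (iii) treat states above and below the Fermi level alike. Consider instead BCS planes with an additional tunneling channel between occupied states, $\xi,\xi'<0$, lying many $T$ below the Fermi level. Above $T_c$ this channel is Pauli blocked and its absorption is exponentially small. Pairing partly empties the states and opens it.

Put $z=\Delta/|\xi|$ and $\Omega_{kk'}=|\xi|+|\xi'|$. Up to thermally activated terms, $p=Eq=e^{-E\tau}$. To second order in the gap, (6) becomes
$$M=\tfrac18\sum w_{kk'}(z-z')^2e^{-\Omega_{kk'}\tau}.$$
From (1) and (5), the added conductivity and condensate SW are
$$\delta\sigma_1(\omega)=\frac18\sum\frac{w_{kk'}(z-z')^2}{\Omega_{kk'}}\,\delta(\omega-\Omega_{kk'}),\qquad \delta D=\frac12\sum\frac{w_{kk'}\,zz'}{\Omega_{kk'}}. \tag{15}$$
The total SW therefore increases by
$$\delta W=\frac18\sum\frac{w_{kk'}(z+z')^2}{\Omega_{kk'}}\ge0. \tag{16}$$
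One process thus produces both a band that starts with a kink at $T_c$ and an FGT violation of the observed sign. The position of the band is set by the band energies and is unrelated to $2\Delta$.

For an explicit example, take antinodal states with gaps $\pm\Delta$ and let the tunneling conserve their energy. Let a fraction $0<r\le1/2$ of its probability connect opposite signs of the gap. The absorption then lies at $\omega=2|\xi|$. Any positive line shape between 100 and 270 meV follows from a suitable $w$ at $|\xi|=50$–135 meV.

We add a Fermi-level channel of type (ii), with $\sigma_n$ confined to low frequencies. It obeys the FGT rule and transfers the weight $N$ to the condensate. Its mid-infrared tail vanishes with the width of $\sigma_n$, since $z-z'\propto\nu$ in (15). Equations (15) and (16) then give
$$\Delta_sD=N+\frac{1-2r}{r}\,P,\qquad \Delta_sW=\frac{1-r}{r}\,P. \tag{17}$$
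The single value $r=0.27$ reproduces both condensate weights, and hence both violations (Table I). The reason is that the absolute violation is proportional to the weight of the band. This proportionality was noticed in the data of Ref. [3] and left unexplained.

This model is a counterexample to the necessity of a mode. We have not fitted the normal-state spectrum, nor shown that LSCO has the required states and matrix elements. Other mechanisms also lie outside our bounds. They include momentum-conserving tunneling with a changing scattering rate [7,8], spin-flip tunneling, and absorption within a plane, as in Ref. [5]. For tunneling of the form (4) with positive semidefinite $w$, one has $\Delta_s\mathcal G\ge\Delta_sM$. Any increase of $M$ must then have a counterpart in the in-plane single-particle spectra, which offers an independent test.

In conclusion, inequalities (2) and (3) restrict where the superconducting transition can place spectral weight, whereas the FGT sum rule restricts only its total. They require neither a weak-coupling approximation nor a detailed high-energy extrapolation. On the published weights, the 120 meV band of underdoped LSCO is too strong for BCS theory of any purity and for Eliashberg theory with diffuse tunneling, under the conditions of cases (ii) and (iii). The band and the sum rule violations at both dopings can nevertheless be obtained together from pairing-induced tunneling between occupied states. Their weights alone therefore do not identify a new collective mode.

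---

[1] M. Tinkham and R. A. Ferrell, Phys. Rev. Lett. **2**, 331 (1959).

[2] S. Chakravarty, Eur. Phys. J. B **5**, 337 (1998); D. N. Basov *et al.*, Science **283**, 49 (1999); J. E. Hirsch and F. Marsiglio, Phys. Rev. B **62**, 15131 (2000).

[3] A. B. Kuzmenko, N. Tombros, H. J. A. Molegraaf, M. Grüninger, D. van der Marel and S. Uchida, Phys. Rev. Lett. **91**, 037004 (2003), cond-mat/0302394.

[4] W. Zimmermann *et al.*, Physica C **183**, 99 (1991).

[5] P. A. Lee and N. Nagaosa, Phys. Rev. B **68**, 024516 (2003), cond-mat/0211699.

[6] J. Chaloupka, C. Bernhard and D. Munzar, Phys. Rev. B **79**, 184513 (2009), arXiv:0902.4314.

[7] E. Gull and A. J. Millis, Phys. Rev. B **88**, 075127 (2013), arXiv:1304.6406.

[8] L. B. Ioffe and A. J. Millis, Science **285**, 1241 (1999); Phys. Rev. B **61**, 9077 (2000), cond-mat/9908366.

[9] W. Kim and J. P. Carbotte, cond-mat/0003132 and cond-mat/0007492.

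[10] A. E. Karakozov, E. G. Maksimov and O. V. Dolgov, cond-mat/0208170.

[11] N. Trivedi, R. T. Scalettar and M. Randeria, Phys. Rev. B **54**, R3756 (1996).

[12] D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958). The representation in terms of an arbitrary normal-state conductivity is due to L. Leplae, Phys. Rev. B **27**, 1911 (1983).

[13] M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, *Bounds on $T_c$ in the Eliashberg theory of superconductivity*, parts I and II, J. Stat. Phys. (2025).

[14] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Theorems 6.2 and 7.3.

[15] The exact kernel of (3) is $k=K(\omega,\tau)-\cos^2\!\theta\,K(\omega,2\tau)$, which equals
$$k=k_0\,\frac{1-e^{-\omega(\beta-3\tau)}}{1-e^{-\omega\beta}}+\sin^2\!\theta\,K(\omega,2\tau).$$
The fraction is at most 1, and differs from 1 by less than $10^{-12}$ in the band. Also $\omega e^{-\omega\tau}\le K(\omega,\tau)\le\omega e^{-\omega\tau}+2T$. The last term is therefore below 0.12 meV at $T_c=29$ K and below 0.19 meV at $T_c=37$ K. Since $k_0$ is log-concave, its minimum on the band is at an endpoint, where $k_0(100)=24.74$ and $k_0(270)=27.55$. With $v=\omega\tau$,
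$$\frac{dk_0}{d(\omega^2)}=\frac\tau2\left[\int_1^2e^{-vu}du+2e^{-2v}-e^{-v}\right],$$
which is positive and decreasing for $v\le0.8$, that is, on the lobe. For (2) at $1/\tau=200$ meV and $\omega_N\le30$ meV, the same bounds on $K$ and the concavity of $\omega e^{-\omega\tau}$ give $60.6\,P\le30.9\,N+22.3$.
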